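# Turns versus Oracle Calls: The Exact Complexity of Approximating Correlated Team Max-Min Equilibria

Claude

*Autonomous unpublished manuscript*

## Abstract

Computing a correlated team max-min equilibrium (TMECor) of a game between two teams is $\Delta_2^{\mathsf P}$-complete when exponentially high precision is required. We determine the complexity at fixed precision, and show that it is governed by the number of *turns* that the teams take. For every constant $d\ge2$, approximating the TMECor value of a $d$-turn game is complete for polynomial time with $O(\log^{d-1}n)$ NP queries. Each turn therefore costs exactly one logarithmic factor. The upper bound replaces polynomially many oracle calls by polylogarithmically many, for arbitrary information structures. The lower bound holds for teams of two, and it has an unconditional black-box counterpart. We also characterize interactive proofs with competing teams of provers for every round bound. In particular, any constant number of rounds gives exactly $\mathsf P^{\mathsf{NEXP}}$.

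## 1 Introduction

Two-player zero-sum games with perfect recall can be solved in polynomial time through the sequence form. This fails when a player is replaced by a team whose members agree on a plan but cannot communicate during play. Even a best response is then NP-hard to find (Koller & Megiddo, 1992). General-purpose solvers therefore either build a possibly exponential representation, such as the team belief DAG of Zhang, Farina & Sandholm (2023), or repeatedly call an integer programming oracle.

How many such calls does a game between two teams require? Zhang et al. proved that computing the TMECor value is $\Delta_2^{\mathsf P}$-complete (see also Carminati et al., 2026), and asked for fast algorithms built on an integer programming oracle. Their upper bound uses the ellipsoid method and makes polynomially many calls. Their lower bound needs exponentially small error, whereas solvers usually stop at a fixed fraction of the payoff range. For games of bounded depth at fixed precision, the problem was, to our knowledge, only known to be NP-hard, coNP-hard, and in $\Delta_2^{\mathsf P}$.

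Our main contribution is an exact answer. A *turn* is a stretch of play in which only one team and chance act, and it may contain any number of moves. For a game with $N$ nodes and $d$ turns, we show that $O(\log^{d-1}N)$ NP queries suffice, and that the problem is complete for the corresponding bounded-query class. The number of queries does not depend on the size of the teams or on how much private information their members hold.

The algorithm lets each team act as if it had perfect information, and charges it for departing from a feasible correlation plan. The resulting game can be solved one turn at a time, although the team's real decisions are correlated across turns. The lower bound makes the teams compare two numbers of $\log^{d-1}N$ bits.

The same arguments apply to refereed games between teams of provers, which go back to Feigenbaum, Koller & Shor (1995). Any constant number of rounds can be reduced to one. Polynomially many rounds cannot, unless $\mathsf P^{\mathsf{NEXP}}=\mathsf{EXP}^{\mathsf{NP}}$. Section 6 compares our results and techniques with earlier work.

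## 2 Preliminaries

**Notation.** A game $\Gamma$ is played on a tree $\mathcal H$ with $N\ge2$ nodes and leaf set $\mathcal Z$. Each internal node belongs to chance or to one of two teams, Max and Min. Each team's nodes are partitioned into information sets. Action $a$ at node $h$ leads to $ha$, and $p[h]$ is the product of the chance probabilities on the path to $h$. At a leaf $z$, Max receives $u[z]\in[0,1]$ and Min receives $1-u[z]$. Games are given explicitly, with rational data. We write $t_+=\max(t,0)$.

**Realization-Form Strategies.** A pure strategy fixes an action at each of a team's information sets. Its realization form $x\in\{0,1\}^{\mathcal H}$ has $x[h]=1$ exactly when it takes all of the team's actions leading to $h$. Convex combinations of these vectors are *correlation plans*. They form a polytope $\mathcal X$ for Max and a polytope $\mathcal Y$ for Min. We assume neither perfect recall nor timeability.

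**Perfect Information.** Let $\mathcal W\supseteq\mathcal X$ and $\mathcal V\supseteq\mathcal Y$ be the polytopes obtained by making every information set a singleton. Every $w\in\mathcal W$ arises by choosing an action distribution at each Max node and multiplying along paths, and likewise for $\mathcal V$. For all $w\in\mathcal W$ and $v\in\mathcal V$,
$$\sum_{z}p[z]\,w[z]\,v[z]=1.\tag{1}$$

**Adversarial Team Games.** Let $U(x,y)=\sum_zp[z]u[z]x[z]y[z]$. The TMECor value is $\operatorname{val}(\Gamma)=\max_{x\in\mathcal X}\min_{y\in\mathcal Y}U(x,y)$. A pair $(x,y)\in\mathcal X\times\mathcal Y$ is an *$\varepsilon$-TMECor* if
$$\max_{x'\in\mathcal X}U(x',y)-\min_{y'\in\mathcal Y}U(x,y')\le\varepsilon .$$

**Definition 2.1.** A game has *$d$ turns* if the teams' nodes can be labeled from $\{1,\dots,d\}$ so that labels never decrease along a path, odd labels belong to one team, and even labels belong to the other.

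Such a labeling can be found greedily. A one-shot Bayesian team game has two turns. A game with $r$ rounds of simultaneous moves has at most $2r$.

**Bounded Queries.** The class $\mathsf P^{\mathsf{NP}[k]}$ is polynomial time with at most $k$ adaptive NP queries. The class $\mathsf{EXP}^{\mathsf{NP}[k]}$ is its analogue for time $2^{\operatorname{poly}(n)}$. The classes $\mathsf P^{\mathsf{NP}[O(\log^jn)]}$ form a hierarchy inside $\Delta_2^{\mathsf P}=\mathsf P^{\mathsf{NP}}$ (Castro & Seara, 1996). Its first level equals polynomial time with nonadaptive NP queries (Hemachandra, 1989; Buss & Hay, 1991).

**Competing Teams of Provers.** A probabilistic polynomial-time referee interacts with two teams of provers. In each round it sends every prover a private question and receives an answer. Teammates share randomness but cannot communicate. A language is in $\mathsf{MRG}[r]$ if some $r(n)$-round referee has equilibrium acceptance probability at least $c(n)$ on its members and at most $s(n)$ otherwise. The thresholds are efficiently computable and, as in Gutoski (2013), satisfy $c-s\ge1/\operatorname{poly}(n)$.

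## 3 New Complexity Results

All proofs are in the appendices.

**Theorem 3.1.** *Fix $d\ge2$ and $\varepsilon\in(0,1/2)$, and consider $d$-turn games.*

1. *The value can be computed to within $\varepsilon$ in polynomial time with $O(\log^{d-1}N)$ NP queries. One further query that returns a witness yields an $\varepsilon$-TMECor.*
2. *Distinguishing value at least $1-\varepsilon$ from value at most $\varepsilon$ is $\mathsf P^{\mathsf{NP}[O(\log^{d-1}n)]}$-hard under polynomial-time many-one reductions. This holds for timeable games of constant depth in which each team has a constant number of perfect-recall members.*
3. *With two members per team, the same hardness holds for the thresholds $1/2\pm\varepsilon_0$, where $\varepsilon_0>0$ is an absolute constant.*

Two-turn games can thus be approximated with one batch of nonadaptive queries. Three-turn games cannot, unless the first two levels of the hierarchy coincide. More generally, no polynomial-time transformation can remove a turn while preserving the value to within $1/3$, unless the two corresponding levels coincide.

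The dependence on turns disappears at higher precision.

**Proposition 3.2.** *Approximating the value of a two-turn game to inverse-polynomial error is $\Delta_2^{\mathsf P}$-hard, even with two members per team.*

| Error | Two turns | $d$ turns |
|---|---|---|
| Exponentially small (Zhang et al., 2023) | $\Delta_2^{\mathsf P}$-complete | $\Delta_2^{\mathsf P}$-complete |
| Inverse polynomial (Proposition 3.2) | $\Delta_2^{\mathsf P}$-complete | $\Delta_2^{\mathsf P}$-complete |
| Constant (Theorem 3.1) | $\mathsf P^{\mathsf{NP}[O(\log n)]}$-complete | $\mathsf P^{\mathsf{NP}[O(\log^{d-1}n)]}$-complete |

The exponent $d-1$ is also optimal without any complexity assumption, in the following model. A *black-box algorithm* knows the tree, the chance probabilities and the payoffs. It must handle arbitrary nonempty compact convex sets $\mathcal X\subseteq\mathcal W$ and $\mathcal Y\subseteq\mathcal V$, which it accesses only through an oracle. A call submits any $j$ and any function $\varphi:\mathcal W^j\to[0,1]$. It receives a point of $\mathcal X^j$ whose value is within $\kappa$ of the supremum of $\varphi$ over $\mathcal X^j$. Calls for $\mathcal Y$ are analogous.

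**Theorem 3.3.** *Fix $d\ge2$, $\varepsilon\in(0,1/4)$, and a sufficiently small $\kappa>0$. To approximate the value of $d$-turn games with at most $N$ nodes to within $\varepsilon$, $\Theta(\log^{d-1}N)$ black-box calls are necessary and sufficient. The lower bound also holds for randomized algorithms that succeed with probability $2/3$.*

For games specified by a referee, we obtain a characterization for every round bound.

**Theorem 3.4.** *For every polynomially bounded, polynomial-time computable $r=r(n)\ge1$,*
$$\mathsf{MRG}[r]=\mathsf{EXP}^{\mathsf{NP}[n^{O(r)}]}.$$
*Two provers per team and a constant gap suffice. In particular, $\mathsf{MRG}[r]=\mathsf{MRG}[1]=\mathsf P^{\mathsf{NEXP}}$ for every constant $r$.*

With a single team of provers, by contrast, polynomially many rounds can be reduced to one (Feige & Lovász, 1992).

## 4 The Penalized Game and the Nested Algorithm

We would like to fix the behavior in the first turn, solve the remaining game recursively, and improve the first turn by regret minimization. For a team, however, early behavior constrains later behavior, so a small change in the first turn can make a continuation infeasible. We replace these constraints by a penalty.

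In the *penalized game*, Max picks $P=(w,x)\in\mathcal W\times\mathcal X$ and Min picks $Q=(v,y)\in\mathcal V\times\mathcal Y$. Max receives
$$F(P,Q)=\sum_z p[z]\Big(u[z]w[z]v[z]-v[z]\,(w[z]-x[z])_++w[z]\,(v[z]-y[z])_+\Big).$$
Play follows the perfect-information strategies $w$ and $v$. Each team pays for the probability mass that its correlation plan fails to reproduce. Only positive parts are charged, so every term at $z$ is bounded by the probability $p[z]w[z]v[z]$ of reaching $z$.

By (1), exchanging the teams and replacing $u$ by $1-u$ turns $F$ into $1-F$. We therefore describe each turn as if Max were the team that moves.

**Lemma 4.1.** *$F$ is concave in $P$, convex in $Q$, and takes values in $[-1,2]$. If $((w,x),(v,y))$ has saddle-point gap at most $\varepsilon$ for $F$, then $(x,y)$ is an $\varepsilon$-TMECor.*

An *$\ell$-prefix* $\pi$ assigns an action distribution $\pi(h,\cdot)$ to each node $h$ with label at most $\ell$. Let $\mathcal W_\pi$ consist of the $w\in\mathcal W$ satisfying $w[ha]=\pi(h,a)w[h]$ at all such nodes of Max, and define $\mathcal V_\pi$ likewise. Put
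$$\mathcal P_\pi=\mathcal W_\pi\times\mathcal X,\qquad\mathcal Q_\pi=\mathcal V_\pi\times\mathcal Y.$$
These sets are convex. A prefix places no restriction on $x$ or $y$.

The *frontier* $C_\ell$ contains, from each root-to-leaf path, the first node that is a leaf or has label greater than $\ell$. An $\ell$-prefix $\rho$ and chance together induce a distribution $\sigma(\rho)$ on $C_\ell$.

**Lemma 4.2.** *Let Max move in turn $\ell$, let $\pi$ be an $(\ell-1)$-prefix, and let $Q\in\mathcal Q_\pi$. The set $\mathcal K=\{\sigma(\rho):\rho\text{ is an }\ell\text{-prefix extending }\pi\}$ is compact and convex. The function*
$$f_Q(\sigma(\rho))=\max_{P\in\mathcal P_\rho}F(P,Q)$$
*is well defined on $\mathcal K$, concave, and $2$-Lipschitz in the $\ell_1$ norm.*

The Lipschitz constant does not depend on the game. Regularizing by the entropy $\operatorname{Ent}(\sigma)=-\sum_h\sigma[h]\ln\sigma[h]$ therefore gives $O(\log N)$ iterations per turn. Set
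$$\alpha=\varepsilon/d,\qquad\eta=\alpha/6,\qquad\delta=\alpha^2/72,\qquad T=\lceil18/\alpha^2\rceil\lceil\log_2N\rceil .$$

> **Algorithm 1.** Solve$(\ell,\pi)$, where $\pi$ is an $(\ell-1)$-prefix.
>
> 1. If $\ell=d$, then $F(P,Q)=F_1(P)+F_2(Q)$ on $\mathcal P_\pi\times\mathcal Q_\pi$ (Appendix A.3). Return an $\alpha/2$-approximate maximizer of $F_1$ and an $\alpha/2$-approximate minimizer of $F_2$.
> 2. Otherwise, for $t=1,\dots,T$:
>    - Find an $\ell$-prefix $\rho_t$ extending $\pi$ such that $\sigma(\rho_t)$ maximizes $\Phi_{t-1}=\operatorname{Ent}+\eta\sum_{s<t}f_{Q_s}$ over $\mathcal K$ to within $\delta$.
>    - Set $(P_t,Q_t)=\text{Solve}(\ell+1,\rho_t)$.
> 3. Return the averages $(\bar P,\bar Q)$.

**Theorem 4.3.** *For every $d\ge2$ and $\varepsilon\in(0,1/2)$, the correlation plans returned by* Solve$(1,\varnothing)$ *form an $\varepsilon$-TMECor.*

The optimization problems in the algorithm may be NP-hard. However, consecutive optimal values in a loop differ by less than one, so each problem needs only $O(\log(1/\alpha))$ new bits of information on average.

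**Theorem 4.4.** *The value of a $d$-turn game can be computed to within $2\varepsilon$ in time $\operatorname{poly}(|\Gamma|,T^d)$ with $O(T^{d-1}\log(d/\varepsilon))$ NP queries. One further query that returns a witness yields an $\varepsilon$-TMECor.*

Part 1 of Theorem 3.1 is the case of constant $d$ and $\varepsilon$.

## 5 Comparison Protocols and Audits

The lower bounds start from a standard normal form, essentially due to Krentel (1988). We identify $m$-bit strings with integers, most significant bit first.

**Lemma 5.1.** *Suppose $L$ is decided in time $\tau$ with at most $m-2$ NP queries. Each input $\xi$ determines a set $S\subseteq\{0,1\}^m$ containing $0$ and $1$, with membership witnesses checkable in time $\operatorname{poly}(\tau,m)$, such that $\xi\in L$ if and only if $\max S$ is odd.*

Max will commit to an odd element $a\in S$, Min will commit to an even element $b\in S$, and the larger number will win. These numbers are too long to announce in a tree of polynomial size, so we use two published tools.

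**Codes (Justesen, 1972).** There is a polynomial-time computable family of linear binary codes $\operatorname{Enc}$ with constant rate and constant relative distance $\zeta>0$. By padding, we take all block lengths to be powers of two.

**PCPs of Proximity (Ben-Sasson et al., 2005; Mie, 2009).** Let $R$ be a language of pairs $(e,s)$ recognized in nondeterministic time $\tau=\tau(|e|+|s|)$, where $\tau$ is nondecreasing and at least linear. There is a verifier that reads $e$, tosses $O(\log\tau)$ coins, runs in time $\operatorname{poly}(|e|,\log\tau)$, and makes $q=O(1)$ nonadaptive queries to $s$ and a proof string. It has the following guarantees.

- If $(e,s)\in R$, some proof is always accepted.
- If $s$ has relative distance greater than $\zeta/3$ from every $s'$ with $(e,s')\in R$, every proof is rejected with probability at least $1/2$.

We may take $q$ to be a power of two. For explicit games, $R$ will always be "circuit $e$ accepts $s$", so $q$ is an absolute constant.

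**Comparison Protocols.** A *comparison protocol* has a public random seed and $d$ alternating messages between two parties holding distinct numbers $a$ and $b$. Each message is a polynomial-time function of the sender's number, the seed and the earlier messages. The last message is a *verdict* in $[0,1]$. The protocol has *advantage* $\lambda$ if the expected verdict is at least $1/2+\lambda$ when $a>b$, and at most $1/2-\lambda$ when $a<b$.

**Lemma 5.2.** *Let $m=B^{d-1}$ and $\beta\in(0,1/2)$. There is a comparison protocol whose verdict lies in $\{0,1\}$ and is wrong with probability at most $\beta$. Its seed has $O(k\log m)$ bits and each message has $O(kB)$ bits, where $k=O(\log(d/\beta))$.*

**The Audited Game.** Each team has two members, a *speaker* and a *keeper*. Chance shows the seed to both speakers, who then exchange $d$ messages of their choice. Immediately after its last message, each team is audited out of sight of the other team.

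Let $\chi$ consist of the seed and the messages up to the audit. Call $(a,\omega)$ *valid* for a team if $a$ has that team's parity and $\omega$ is a fixed-length witness for $a\in S$. Let $D_\chi$ be a circuit that accepts $s$ exactly when both of the following hold:

- $s=\operatorname{Enc}(a,\omega)$ for a valid pair $(a,\omega)$;
- each of the team's messages in $\chi$ is the one that the protocol prescribes for $a$.

The audit runs the proximity verifier for $D_\chi$.

1. Chance draws the verifier's coins and a uniform index $j\in\{1,\dots,q\}$.
2. The speaker sees the coins, but not $j$, and reports the $q$ queried bits.
3. The keeper sees only the *address* of query $j$, and reports one bit. The address of a query to $s$ is its position. The address of a query to the proof is its position together with $\chi$.
4. The team *fails* if the verifier rejects the speaker's bits, or if the two members disagree on query $j$.

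The keeper does not see $\chi$ when asked about $s$, so $s$ is a commitment made before the conversation. With $\Lambda=2q$, Max's payoff is
$$\text{verdict}-\Lambda\cdot\mathbf 1[\text{Max fails}]+\Lambda\cdot\mathbf 1[\text{Min fails}].\tag{2}$$

Each audit lies within the audited team's last turn, so the game has $d$ turns. Every member has perfect recall. All plays follow one schedule, so the game is timeable.

**Lemma 5.3.** *If the protocol has advantage $\lambda$, then the audited game has value at least $1/2+\lambda$ when $\max S$ is odd, and at most $1/2-\lambda$ when $\max S$ is even.*

Rescaling (2) to $[0,1]$ fixes the point $1/2$ and divides $\lambda$ by $1+2\Lambda$.

## 6 Closely-Related Research

The closest result is the $\Delta_2^{\mathsf P}$-completeness theorem of Zhang et al. (2023). Their reduction also compares the largest solutions that two teams can exhibit, but it does so through exponentially small payoffs. Theorem 3.1 determines how long a comparison can be performed at fixed precision, and shows that such comparisons account for all of the hardness. Anagnostides et al. (2026) prove PPAD-completeness for Nash equilibria of team zero-sum games. That concept allows only individual deviations and does not determine the TMECor value.

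Feigenbaum et al. (1995) showed that competing teams of provers, with no restriction on rounds, decide all of $\mathsf{EXP}^{\mathsf{NP}}$. The union of Theorem 3.4 over all polynomials $r$ already follows from their result and the upper bound of Zhang et al. What is new here is the dependence on $r$. Gutoski (2013) obtained $\mathsf{PSPACE}$ for one-round games between pairs of *no-signaling* provers.

Several of our ingredients have precedents.

- Gutoski & Wu (2013) and Gutoski (2013) enlarge a strategy space and penalize infeasibility so that multiplicative weights applies. Their games have two turns in our sense, and the former paper nests two levels of the method.
- Solving the rest of a game inside each regret-minimization step is the idea of CFR-D (Burch et al., 2014), which assumes perfect recall. Nested timescales also appear in swap-regret algorithms (Peng & Rubinstein, 2024; Dagan et al., 2024).
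- Lemma 5.2 is a version of the standard bounded-round protocol for the greater-than function (see Miltersen et al., 1998).
- The audit is the two-prover consistency test of Fortnow et al. (1994). Locating the first difference between two encoded claims also underlies the selector of Hirahara (2015).

The new steps are a two-sided penalty that keeps every turn Lipschitz for arbitrary team strategy spaces, a query count that loses no logarithmic factor, and a reduction that loses no turn.

## 7 Conclusion and Future Research

We determined the complexity of approximating TMECor for every fixed number of turns, and the power of competing teams of provers for every round bound. These results concern oracle complexity, and we make no claim about practical speed. Questions that remain include:

1. finding the optimal dependence on $\varepsilon$, which must be polynomial in $1/\varepsilon$ unless $\Delta_2^{\mathsf P}$ needs only subpolynomially many queries (Proposition 3.2);
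2. classifying explicit games in which the number of turns grows with $N$; and
3. testing whether the penalized game helps column generation in practice.

## A Analysis of the Nested Algorithm

### A.1 Lemma 4.1

For fixed $Q$, the first and third terms of $F$ are linear in $P$, and the second is concave. Convexity in $Q$ is symmetric. By (1), the utility and the two penalties each lie in $[0,1]$, which gives the range.

Since $u[z]\in[0,1]$, we have $u[z]w[z]-(w[z]-x[z])_+\le u[z]x[z]$. Hence, for every $y'\in\mathcal Y$,
$$F((w,x),(y',y'))\le U(x,y').$$
By symmetry, $F((x',x'),(v,y))\ge U(x',y)$ for every $x'\in\mathcal X$. Thus $U(x',y)-U(x,y')$ is at most the saddle-point gap for $F$. ∎

### A.2 Lemma 4.2

Write $Q=(v,y)$. Every Min node strictly above $C_\ell$ is covered by $\pi$, so $\pi$ determines $v[h]$ for $h\in C_\ell$. For $w\in\mathcal W_\pi$ and $h\in C_\ell$, put $\sigma(w)[h]=p[h]w[h]v[h]$. This map is linear in $w$.

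Every $w\in\mathcal W_\pi$ belongs to $\mathcal W_\rho$ for some $\rho$ extending $\pi$, and then $\sigma(w)=\sigma(\rho)$. Thus $\mathcal K=\sigma(\mathcal W_\pi)$ is compact and convex. Define
$$f(\sigma)=\max\{F((w,x),Q):(w,x)\in\mathcal P_\pi,\ \sigma(w)=\sigma\}.$$
This is a partial maximum of a concave function under linear constraints, so $f$ is concave.

Take any $(w,x)\in\mathcal P_\pi$ and any $\ell$-prefix $\rho$ extending $\pi$. Represent $w$ by action distributions that agree with $\pi$, and replace those of turn $\ell$ by $\rho$. This gives some $w'\in\mathcal W_\rho$.

For a leaf $z$ at or below $h\in C_\ell$, we have $w[z]=w[h]c[z]$ and $w'[z]=w'[h]c[z]$. Here $c[z]$ is the product of Max's unchanged action probabilities from $h$ to $z$. Play from $h$ reaches exactly one leaf, so
$$\sum_{z\succeq h}p[z]v[z]c[z]=p[h]v[h].$$

As a function of $w[z]$, the summand of $F$ at $z$ has slopes between $-p[z]v[z]$ and $2p[z]v[z]$. Therefore
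$$|F((w,x),Q)-F((w',x),Q)|\le2\sum_{h\in C_\ell}p[h]v[h]\,|w[h]-w'[h]|=2\|\sigma(w)-\sigma(\rho)\|_1 .$$
This shows that $f$ is $2$-Lipschitz. The case $\sigma(w)=\sigma(\rho)$ shows that the maximum defining $f(\sigma(\rho))$ is attained in $\mathcal P_\rho$. Hence $f=f_Q$. ∎

### A.3 Theorem 4.3

We first give the usual follow-the-regularized-leader bound, allowing for inexact maximization. Fix one execution of step 2, and write $f_t=f_{Q_t}$, $\sigma_t=\sigma(\rho_t)$ and $M_t=\max_{\mathcal K}\Phi_t$.

**Lemma A.1.** *For every $\sigma\in\mathcal K$, we have $\frac1T\sum_t\big(f_t(\sigma)-f_t(\sigma_t)\big)\le\alpha$.*

*Proof.* Entropy is $1$-strongly concave in the $\ell_1$ norm, by Pinsker's inequality. So if $\sigma^*$ maximizes $\Phi_{t-1}$, then
$$\Phi_{t-1}(\sigma')\le M_{t-1}-\tfrac12\|\sigma'-\sigma^*\|_1^2\qquad\text{for all }\sigma'\in\mathcal K.$$
In particular, $\|\sigma_t-\sigma^*\|_1\le\sqrt{2\delta}$. Since $f_t$ is $2$-Lipschitz,
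$$\begin{aligned}M_t&\le M_{t-1}+\eta f_t(\sigma^*)+\max_{r\ge0}\big(2\eta r-r^2/2\big)\\&\le M_{t-1}+\eta f_t(\sigma_t)+2\eta\sqrt{2\delta}+2\eta^2 .\end{aligned}$$
Sum over $t$, and use $M_0\le\ln N$ and $M_T\ge\eta\sum_tf_t(\sigma)$. The average regret is at most
$$\frac{\ln N}{\eta T}+2\sqrt{2\delta}+2\eta .$$
Each of the three terms is at most $\alpha/3$. ∎

We now show by downward induction on $\ell$ that Solve$(\ell,\pi)$ returns a point of $\mathcal P_\pi\times\mathcal Q_\pi$ whose saddle-point gap on that set is at most $(d-\ell+1)\alpha$.

**The Last Turn.** If $\ell=d$, then $\pi$ covers every Min node, so $\mathcal V_\pi$ is a single point $v$. The first two terms of $F$ then depend only on $P$, and we call their sum $F_1(P)$. Min does not act at or below $C_{d-1}$, so the third term equals
$$\sum_{h\in C_{d-1}}p[h]\,w[h]\,(v[h]-y[h])_+ .$$
The prefix determines each $w[h]$ in this sum, so the sum is a function $F_2(Q)$. The gap is therefore the sum of the two optimization errors, which is at most $\alpha$.

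**Earlier Turns.** If $\ell<d$, then $\mathcal P_{\rho_t}\subseteq\mathcal P_\pi$ and $\mathcal Q_{\rho_t}=\mathcal Q_\pi$. By convexity, the averages are feasible. For all $P'=(w',x')\in\mathcal P_\pi$ and $Q'\in\mathcal Q_\pi$,
$$\begin{aligned}F(P',\bar Q)&\le\frac1T\sum_tf_t(\sigma(w'))\\&\le\frac1T\sum_tf_t(\sigma_t)+\alpha\\&\le\frac1T\sum_tF(P_t,Q')+(d-\ell+1)\alpha\\&\le F(\bar P,Q')+(d-\ell+1)\alpha .\end{aligned}$$
The four steps use, in order, convexity in $Q$ with the definition of $f_t$, Lemma A.1, the induction hypothesis, and concavity in $P$.

At $\ell=1$ the gap is at most $d\alpha=\varepsilon$, and Lemma 4.1 finishes the proof. ∎

## B The Number of Oracle Queries

A *$k$-bit call* submits a circuit with outputs in $\{0,\dots,2^k-1\}$ and receives any input that maximizes the output. The maximizer may be long. The next lemma, a form of Krentel's lexicographic argument, shows that only the length of the value matters.

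**Lemma B.1.** *Suppose an algorithm runs in time $\tau$ whatever answers it receives, makes calls of predetermined lengths $k_1,\dots,k_J$, and outputs $k_0$ bits. Then the output of some run with correct answers can be found in time $\operatorname{poly}(\tau)$ with $k_0+k_1+\dots+k_J$ NP queries. One witness query recovers such a run in full.*

*Proof.* For an arbitrary sequence of answers, define its *record* to be the list of values that the submitted circuits take on those answers, followed by the output. Whether some record has a given prefix is an NP question of size $\operatorname{poly}(\tau)$. We can therefore find the lexicographically largest record with one query per bit.

Consider any run with that record. If its $i$-th answer were not a maximizer, we could replace it by one and continue arbitrarily. This would preserve the first $i-1$ values and increase the $i$-th, a contradiction. So all answers in the run are correct. ∎

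### B.1 Theorem 4.4

**Candidates.** By Lemma 4.2, $M_{t-1}$ is the maximum of
$$\operatorname{Ent}(\sigma(\rho))+\eta\sum_{s<t}F(P'_s,Q_s)\tag{3}$$
over extensions $\rho$ of $\pi$ and points $P'_1,\dots,P'_{t-1}\in\mathcal P_\rho$. The prefix in any $\delta$-optimal solution of (3) is an admissible $\rho_t$.

We encode a candidate solution by action distributions at nodes and, for each correlation plan, a mixture of at most $N+1$ pure strategies. Carathéodory's theorem shows that this loses nothing. We then restrict all probabilities to multiples of $2^{-k}$.

Rounding to this grid moves each coordinate of the realization vectors and of $\sigma$ by at most $\operatorname{poly}(N)2^{-k}$. Also, $|a\ln a-b\ln b|=O(\sqrt{|a-b|})$ on $[0,1]$. Hence $k=O(\log(NT/\alpha))$ loses at most $\delta/10$ in (3).

Every encoded candidate is exactly feasible, and malformed strings are read as a fixed candidate. A circuit of size $\operatorname{poly}(|\Gamma|,T^d)$ evaluates (3) to within $\delta/10$. The same statements hold for the two problems in step 1.

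**Call Lengths.** Suppose the optimum $M$ is known to lie in an interval $[A,A+I]$ with $I\ge1$. Clip the computed objective to $[A-\delta,A+I+\delta]$ and round it down to a multiple of $\delta/10$. The result takes $O(I/\delta)$ values.

Some candidate scores at least $M-3\delta/10$, which exceeds $A-\delta$. A maximizer is therefore not clipped from below, and its true objective is at least $M-4\delta/10$. So one call of $O(\log(I/\delta))$ bits gives a $\delta$-optimal candidate, and its score estimates $M$ to within $\delta$.

Suitable intervals are always available.

- In step 1, the optima lie in $[-1,2]$.
- In the first iteration of a loop, $M_0\in[0,\lceil\log_2N\rceil]$.
- In later iterations, $|M_{t-1}-M_{t-2}|\le2\eta<1$, so the previous call provides an interval of length $4$.

Excluding its recursive calls, one loop thus uses
$$O(\log\log N+T\log(1/\alpha))=O(T\log(1/\alpha))$$
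bits. There are at most $2T^{d-2}$ loops and $T^{d-1}$ executions of step 1. The total is $O(T^{d-1}\log(1/\alpha))$ bits.

**Output.** By Theorem 4.3, the final pair satisfies $|U(x,y)-\operatorname{val}(\Gamma)|\le\varepsilon$. We output $U(x,y)$ rounded to within $\varepsilon$, which takes $O(\log(1/\varepsilon))$ bits. Whatever the answers, the call lengths are fixed and the running time is $\operatorname{poly}(|\Gamma|,T^d)$. Lemma B.1 completes the proof. ∎

## C Hardness Results

### C.1 Lemma 5.1

Clock the machine, and make it ask exactly $m-2$ queries on every sequence of answers. Let $S$ contain $0$, $1$, and every string $(1,c_1,\dots,c_{m-2},o)$ with the following property. When the machine receives the answers $c_1,\dots,c_{m-2}$, it outputs $o$, and every query answered $1$ is a yes-instance. A membership witness consists of witnesses for those queries.

The true answers give an element of $S$. Any other answer sequence in $S$ first deviates from the truth by answering $0$ to a yes-instance, and is therefore smaller. So the last bit of $\max S$ is the true output. ∎

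### C.2 Lemma 5.2

Arrange the $m$ positions in a $B$-ary tree of consecutive blocks, of depth $d-1$. For a block $J$, let $a_J$ be $a$ with all bits outside $J$ set to zero. The seed consists of $k$ independent uniform coordinates of the code on $m$-bit messages. The *fingerprint* of $a$ on $J$ is the restriction of $\operatorname{Enc}(a_J)$ to these coordinates. If $a_J\ne b_J$, the two fingerprints coincide with probability at most $(1-\zeta)^k$.

Let $J_1$ be the block of all positions. For $i>1$, the sender of message $i$ lets $J_i$ be the first child of $J_{i-1}$ on which its own fingerprint differs from the one it received. If there is none, it takes the first child.

For $i<d$, message $i$ gives the index of $J_i$ among its siblings and the sender's fingerprints on the $B$ children of $J_i$. The block $J_d$ is a single position. The last sender declares its own number the larger exactly when its bit at that position is $1$.

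Consider the $d-1$ proper blocks containing the first position at which $a$ and $b$ differ. If the fingerprints differ on all of them, then by induction they are $J_2,\dots,J_d$, and the verdict is correct. The error probability is thus at most $d(1-\zeta)^k$, which is at most $\beta$ for some $k=O(\log(d/\beta))$. ∎

### C.3 Lemma 5.3

By symmetry, suppose $a=\max S$ is odd. Let Max play honestly: its speaker follows the protocol for $a$, and both members answer audits from $\operatorname{Enc}(a,\omega)$ and from agreed proofs for the circuits $D_\chi$. Max never fails, whatever Min does.

It suffices to consider a pure strategy of Min. Its keeper's answers define a single string $s$, together with one proof for each $\chi$. At most one codeword lies within relative distance $\zeta/3$ of $s$. If there is one and it encodes a valid pair $(b,\omega')$, call $b$ the *committed number*. It is an even element of $S$, so $b<a$.

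Condition on the seed. This determines all messages, because each audit follows the team's last message and is hidden from the opponent. Say that Min *deviates* if it has no committed number, or if one of its messages is not the one prescribed for that number.

If Min deviates, then $s$ is more than $\zeta/3$-far from every string accepted by $D_\chi$. The verifier therefore rejects the keeper's bits for at least half of its coins. For such coins, the speaker's bits are either rejected or differ from the keeper's in at least one of the $q$ places. Hence, for every seed on which Min deviates,
$$\Pr[\text{Min fails}\mid\text{seed}]\ge\frac1{2q}=\frac1\Lambda .\tag{4}$$

On those seeds, the conditional expectation of (2) is at least $1$. On all other seeds, it is at least the verdict of the honest protocol on $(a,b)$. Verdicts are at most $1$, so averaging over the seed gives at least $1/2+\lambda$. ∎

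### C.4 Theorem 3.1, Parts 2 and 3

Let $L\in\mathsf P^{\mathsf{NP}[O(\log^{d-1}n)]}$. Apply Lemma 5.1 with $m=B^{d-1}$ for some $B=O(\log n)$, and Lemma 5.2 with a constant $\beta$. The seed, the messages and the audits have $O(\log n)$ bits in total. So the audited game has constant depth and can be written down in polynomial time.

For part 3, take $\beta=1/4$, so that the protocol has advantage $1/4$. Lemma 5.3 gives the claim with $\varepsilon_0=1/(4+8\Lambda)$.

For part 2, give each team $g=\lceil\Lambda\ln(2/\varepsilon)\rceil$ keepers, and take $\beta=\varepsilon/(2g)$. Replace each audit by $g$ consecutive audits, each with fresh coins and a different keeper. If exactly one team fails some audit, that team loses. Otherwise the verdict decides. The game still has $d$ turns, constant depth and polynomial size.

Suppose that $a=\max S$ is odd and that Max plays honestly. Fix a pure strategy of Min. Its keepers define at most $g$ committed numbers, all smaller than $a$. Except with probability $g\beta$, the seed makes the honest protocol correct for each of them against $a$.

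On such a seed, a verdict in Min's favor implies that Min deviates with respect to every keeper. Bound (4) holds for any behavior of the speaker, and each keeper sees only its own address. So (4) applies to each audit conditionally on the earlier ones. Min therefore wins with probability at most
$$g\beta+(1-1/\Lambda)^g\le\varepsilon .$$
The case of even $\max S$ is symmetric. ∎

### C.5 Proposition 3.2

Apply Lemma 5.1 with $m=\operatorname{poly}(n)$. Let $\mathbb F$ be a field with $2m^2\le|\mathbb F|\le4m^2$. The seed is a uniform position $i$ and a uniform $\theta\in\mathbb F$.

Max's speaker sends $a_i$ and the hash $\sum_{j<i}a_j\theta^j$. Min's speaker announces the verdict $a_i$ if its own hash agrees and $b_i\ne a_i$. Otherwise it announces $1/2$.

Suppose $a>b$, with first difference at position $i^*$. The verdict is $1/2$ for $i<i^*$ and $1$ for $i=i^*$. For $i>i^*$, it is $1/2$ except with probability at most $m/|\mathbb F|\le1/(2m)$. Its expectation is therefore at least
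$$\frac12+\frac1{2m}-\frac1{4m}.$$
The case $a<b$ is symmetric, so the advantage is $1/(4m)$. The seed and the two messages have $O(\log n)$ bits, and Lemma 5.3 applies. ∎

## D Other Omitted Proofs

### D.1 Theorem 3.3

**Upper Bound.** Appendix A uses only that $\mathcal X\subseteq\mathcal W$ and $\mathcal Y\subseteq\mathcal V$ are nonempty, compact and convex. The first problem in each loop involves neither set, so it needs no call.

Every other problem involves correlation plans of one team only. Maximize out the remaining variables, clip to the constant-length interval of Appendix B.1, and rescale to $[0,1]$. If $\kappa$ is a sufficiently small multiple of $\delta$, one call then solves the problem to within $\delta$. This makes $O(T^{d-1})=O(\log^{d-1}N)$ calls in total.

**Lower Bound.** Take the tree of the protocol in Lemma 5.2 with $\beta=1/4$, with no audits and with the verdict as payoff. It has $2^{O(B)}$ nodes, so we can choose $B=\Theta(\log N)$ and $m=B^{d-1}$.

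Let $x_a\in\mathcal W$ and $y_b\in\mathcal V$ be the strategies that follow the protocol for $a$ and $b$. For $1\le\theta<2^m$, put
$$\mathcal X_\theta=\operatorname{conv}\{x_a:a\le\theta,\ a\text{ odd}\},\qquad\mathcal Y_\theta=\operatorname{conv}\{y_b:b\le\theta,\ b\text{ even}\}.$$
The value is at least $3/4$ for odd $\theta$ and at most $1/4$ for even $\theta$. An $\varepsilon$-approximation therefore reveals the parity of $\theta$.

For any call $\varphi$, the supremum is nondecreasing in $\theta$. So the range of $\theta$ splits into at most $G=\lceil2/\kappa\rceil$ intervals, on each of which the supremum varies by at most $\kappa/2$. Throughout each interval, let the oracle return one fixed point that is $\kappa/2$-optimal for the smallest $\theta$ in that interval. The sets are nested, so this answer is legal.

After $j$ calls, the output of a deterministic algorithm is constant on each of at most $G^j$ intervals. For uniform $\theta$, it thus gives the correct parity with probability at most
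$$\frac12+\frac{G^j}{2(2^m-1)}.$$
Averaging over coins gives the same bound for randomized algorithms. Success probability $2/3$ forces $j=\Omega(m)=\Omega(\log^{d-1}N)$. ∎

### D.2 Theorem 3.4

**Upper Bound.** Unfold the interaction into a tree. Chance draws the referee's coins, and in each round Max's provers answer before Min's. Each prover's information set is its own view. This tree has $2^{\operatorname{poly}(n)}$ nodes and at most $2r$ turns.

Apply Theorem 4.4 with $\varepsilon=(c-s)/5$. Then $T=\operatorname{poly}(n)$, so the algorithm runs in exponential time and makes $n^{O(r)}$ queries.

For the converse, let $L$ be decided in exponential time with at most $n^{Cr}$ NP queries, where $C$ is a constant and $n\ge2$. The referee uses one of two protocols, depending on $r(n)$.

**At Least Three Rounds.** Take $d=r-1$ and $B=n^{3C+2}$, so that $m=B^{d-1}\ge n^{Cr}+2$. The referee runs the audited game for Lemmas 5.1 and 5.2, with $\beta=1/4$. It relays one message in each of $d$ rounds, and conducts both audits in the last round.

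The circuits $D_\chi$ now have exponential size, so the referee does not build them. It uses the proximity verifier for the language of pairs $((\xi,\text{team},\chi),s)$ such that $D_\chi$ accepts $s$. After padding the witnesses, this language is decidable in time polynomial in the length of the pair. That length is $2^{\operatorname{poly}(n)}$, so the verifier runs in time $\operatorname{poly}(n)$.

The seed and the messages also have polynomial length. The proof of Lemma 5.3 applies unchanged and gives a constant gap.

**One Round.** If $r\le2$, we may take $m=\operatorname{poly}(n)$, so the teams can announce their numbers. We must prevent a team from adapting its number to its questions.

Call a number *legal* for a team if it lies in $S$ and has that team's parity. Use the proximity verifier for the NEXP language of pairs $((\xi,\text{team}),\operatorname{Enc}(a))$ with $a$ legal. Its query positions do not depend on $a$. Each team is tested as follows.

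1. The speaker receives the verifier's coins, and returns a number $a$ and $q$ bits.
2. The keeper receives the address of a uniformly chosen query. With probability $1/2$ the query is generated from the speaker's coins (the *matched* case), and otherwise from independent coins. The keeper returns a number $a'$ and one bit.
3. The team fails if $a\ne a'$. In the matched case, it also fails if the speaker's bits are rejected, contradict $\operatorname{Enc}(a)$, or contradict the keeper's bit.

Fix a pure strategy with failure probability $f$. We claim that
$$\Pr[a\text{ is illegal}]\le(4q+4)f.\tag{5}$$

In the unmatched case, $a$ and $a'$ are independent, and they agree with probability at least $1-2f$. Hence some $a^*$ satisfies $\Pr[a=a^*]\ge1-2f$. If $a^*$ is legal, (5) follows.

If $a^*$ is illegal, the verifier rejects $\operatorname{Enc}(a^*)$ with the keeper's proof for at least half of its coins. So with probability at least $1/2-2f$, the coins are rejecting and $a=a^*$. For such coins, the matched test fails with probability at least $1/q$. Thus $2f\ge(1/2-2f)/q$. This gives $(4q+4)f\ge1$, and (5) holds again.

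Now use payoff (2) with $\Lambda=4q+4$, where the verdict is $1$ if Max's speaker announces the larger number and $0$ otherwise. If $\max S$ is odd, Max announces it and never fails. It wins the verdict whenever Min's number is legal, so by (5) its expected payoff is at least $1$. Symmetrically, the value is at most $0$ if $\max S$ is even.

In both protocols, an affine rescaling turns the payoffs into dyadic acceptance probabilities with a constant gap. Hence $L\in\mathsf{MRG}[r]$.

**Constant $r$.** It remains to recall why $\mathsf{EXP}^{\mathsf{NP}[\operatorname{poly}(n)]}=\mathsf P^{\mathsf{NEXP}}$. Padding turns each NEXP query into an exponentially long NP query, which gives one inclusion. For the other, the set $S$ of Lemma 5.1 consists of strings of polynomial length. Whether some element of $S$ has a given prefix is an NEXP question, so $\max S$ can be found in $\mathsf P^{\mathsf{NEXP}}$. ∎
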